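\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}

\title[Enriques's problem for rational singularities]{On Enriques's problem for rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enriques asked whether every surface singularity occurs on a rational surface.
Ciliberto and Greco showed by a count of parameters that the answer is no.
We answer the question for rational singularities.
Every rational singularity whose resolution graph has at most one node occurs on a compactification of the affine plane, whatever its analytic type.
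With two nodes this fails: we give a log canonical rational quadruple point that lies on no rational surface, and rational quadruple points that lie only on surfaces of general type with arbitrarily large geometric genus.
We also show that the resolution graph does not decide whether a rational singularity lies on a rational surface.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$.
A singularity is the analytic germ $(X,x)$ of a normal surface at a singular point.
It is \textit{rational} if $R^1\pi_*\mathcal{O}_M=0$ for its minimal resolution $\pi:M\to X$.
In that case the pair $(M,\pi^{-1}(x))$ is a configuration in the following sense.

\begin{defn}
A \textit{configuration} $(M,E)$ consists of a smooth complex surface $M$ and a compact simple normal crossing curve $E=\bigcup E_v\subset M$, whose components are isomorphic to $\PP^1$ and whose dual graph is a tree.
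Its \textit{graph} is this tree, with the \textit{weight} $b_v=-E_v^2$ attached to the vertex $v$.
A \textit{node} is a vertex with at least three neighbors.
The graph of a rational singularity is the graph of its minimal resolution.
\end{defn}

\begin{defn}
A singularity \textit{lies on} a smooth projective surface $S$ if some neighborhood of the exceptional curve in its minimal resolution is biholomorphic to an open subset of $S$.
\end{defn}

If the singularity is rational, the exceptional curve can then be contracted to a point of a projective surface \cite{Ar1}.
So a rational singularity lies on a rational surface exactly when it is analytically isomorphic to a point of a normal projective surface birational to $\PP^2$.

Enriques asked whether every singularity lies on a rational surface.
Ciliberto and Greco \cite{CG} gave a negative answer.
They constructed families of singularities with so many parameters that the general member cannot occur.
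Bogomolov, Cascini and de Oliveira \cite{BCO} found sets of rational double points that cannot occur together on one rational surface.
For a single rational singularity, the known results are positive.
Rational double points lie on rational surfaces, and Mohan Kumar \cite{MK} studied the local rings that arise.
More generally, so do quasi-homogeneous rational singularities \cite{Pin}, and so do the sandwiched singularities of Spivakovsky \cite{Spi}.

This leaves the question whether every \textit{rational} singularity lies on a rational surface.
To our knowledge it has not been answered.
We show that the answer is yes for graphs with at most one node, and no in general.
The simplest of our log canonical counterexamples has the graph
\begin{equation}\label{eq:example}
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccccc}
 & &2& & & & & & & & & & & &2& & \\
 & &|& & & & & & & & & & & &|& & \\
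2&-&2&-&2&-&2&-&3&-&2&-&2&-&2&-&2
\end{array}
\end{equation}
We denote it by $\Gamma(3;D_5,D_5)$.
In general, $\Gamma(b;\Delta_1,\Delta_2)$ is obtained by joining a vertex of weight $b$ to the end of a longest arm of each of the Dynkin diagrams $\Delta_1$ and $\Delta_2$.

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item Every rational singularity whose graph has at most one node is the only singular point of a normal projective surface containing $\A^2$ as an open subset.
In particular, it lies on a rational surface.
\item Let $m,n\ge4$ and $b\ge3$.
The singularity with graph $\Gamma(b;D_m,D_n)$ is rational and log canonical.
It lies on a rational surface if and only if $m+n\le b+6$.
\item Let $n\ge34$.
A singularity with graph $\Gamma(4;E_6,D_n)$ is a rational quadruple point.
Every surface $S$ on which it lies is of general type and has $p_g(S)\ge(n-3)/10$.
\end{enumerate}
\end{thm}

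Part (1) makes no assumption on the analytic type, so it covers singularities that are neither quasi-homogeneous nor sandwiched.
It also shows that \eqref{eq:example} has the least possible multiplicity and number of nodes for a counterexample (Section \ref{sec:remarks}).

The obstructions in (2) and (3) depend only on the graph.
In Section \ref{sec:analytic} we show that no criterion of this kind can cover all rational singularities.

\section{Rational singularities and their graphs}

By Grauert's criterion, a configuration with negative definite graph and all weights at least $2$ is the minimal resolution of a singularity.
A cycle $Z$ supported on $E$ is \textit{anti-nef} if $Z\cdot E_v\le0$ for all $v$.
The \textit{fundamental cycle} is the smallest nonzero effective anti-nef cycle.
Its support is all of $E$.

\begin{prop}[\cite{Ar2}]\label{prop:artin}
A singularity is rational if and only if its fundamental cycle satisfies $Z^2+K\cdot Z=-2$.
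Its multiplicity is then $-Z^2$.
\end{prop}

Rationality is therefore a property of the graph.

\begin{defn}
An \textit{arm} is a chain with weights $b_1,\dots,b_l\ge2$.
Its \textit{type} is $r=1-1/\xi$, where
\[
\xi=[b_1,\dots,b_l]=b_1-\frac{1}{[b_2,\dots,b_l]}>1,\qquad [b_l]=b_l.
\]
Each rational number $0<r<1$ is the type of exactly one arm.
For $b\in\Z$ and $n\ge0$, the \textit{star} $\langle b;r_1,\dots,r_n\rangle$ consists of a central vertex of weight $b$, joined to the first vertices of arms of types $r_1,\dots,r_n$.
\end{defn}

For example, $E_8=\langle2;\frac12,\frac13,\frac15\rangle$.
Pinkham's formula for the geometric genus takes the following form in this notation.

\begin{prop}[\cite{Pin}]\label{prop:pinkham}
The star $\langle b;r_1,\dots,r_n\rangle$ is negative definite if and only if $b-n+\sum r_i>0$.
In that case it is rational if and only if
\[
(b-n)t+\sum_{i=1}^n\lfloor tr_i\rfloor\ge-1\quad\text{for all integers }t\ge1.
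\]
\end{prop}

The \textit{discriminant group} $H$ of a graph has one generator $[v]$ for each vertex, and relations $b_v[v]=\sum_w[w]$, where $w$ runs over the neighbors of $v$.
Okuma proved that rational singularities are splice quotients in the sense of Neumann and Wahl \cite{NW}.
We need only the case of three arms.

\begin{prop}[\cite{Oku}]\label{prop:okuma}
Let $X$ be a rational singularity with graph $\langle b;p_1/\alpha_1,p_2/\alpha_2,p_3/\alpha_3\rangle$, the fractions being in lowest terms.
Grade $\C\{x,y,z\}$ by $H$, giving $x,y,z$ the classes of the ends of the three arms, and let $G=\mathrm{Hom}(H,\C^*)$ act accordingly.
Then $X\cong\{f=0\}/G$ for an $H$-homogeneous series
\[
f=x^{\alpha_1}+y^{\alpha_2}+z^{\alpha_3}+f_+,
\]
where every monomial $x^iy^jz^l$ of $f_+$ satisfies $i/\alpha_1+j/\alpha_2+l/\alpha_3>1$.
\end{prop}

Our examples with several nodes are built from Dynkin diagrams, in which all weights are $2$.

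\begin{defn}
Mark the vertex of $A_1$, and the end of a longest arm of $D_n$ $(n\ge4)$ and of $E_6$.
Let $D_5'$ be the diagram $D_5$ with the end of a short arm marked.
For marked diagrams $\Delta_1,\dots,\Delta_k$ from this list, $\Gamma(b;\Delta_1,\dots,\Delta_k)$ is obtained by joining a vertex $C$ of weight $b$ to all the marked vertices.
Put $e(A_1)=1$, and $e(\Delta)=2$ for the other diagrams.
\end{defn}

\begin{lem}\label{lem:rational}
If $k\ge2$ and $b\ge\sum e(\Delta_i)$, then $\Gamma(b;\Delta_1,\dots,\Delta_k)$ is rational of multiplicity $b$.
The graph $\Gamma(3;D_m,D_n)$ is rational of multiplicity $4$.
\end{lem}

\begin{proof}
Joining $C$ with weight $2$ to $\Delta_i=A_1,D_n,D_5',E_6$ gives the Dynkin diagram $\Delta_i^+=A_2,D_{n+1},E_6,E_7$, respectively.
The fundamental cycle of $\Delta_i^+$ is its highest root.
It has the form $C+Y_i$, where $Y_i$ is supported on $\Delta_i$ and has coefficient $e(\Delta_i)$ at the marked vertex.
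Since a root has square $-2$, we get $(C+Y_i)\cdot Y_i=-e(\Delta_i)$.
If $\Delta_i=D_n$, then $Y_i$ has coefficient $1$ at the two unmarked ends and $2$ elsewhere, so
\begin{equation}\label{eq:orth}
(2C+Y_i)\cdot E_v=0\quad\text{for all }v\in\Delta_i.
\end{equation}

Put $Z=C+\sum Y_i$ in the first case of the lemma, and $Z=2C+Y_1+Y_2$ in the second.
Then $Z$ is anti-nef, and $(Z^2,K\cdot Z)$ equals $(-b,b-2)$ and $(-4,2)$, respectively.
In particular the graph is negative definite.

Let $Z_0\le Z$ be the fundamental cycle, and let $Y_i'\le Y_i$ be its part on $\Delta_i$.
Then $C+Y_i'$ is anti-nef on $\Delta_i^+$, so $Y_i'=Y_i$.
In the second case, the coefficient of $C$ in $Z_0$ is not $1$, because $(C+Y_1+Y_2)\cdot C=1$.
Hence $Z_0=Z$ in both cases, and Proposition \ref{prop:artin} applies.
\end{proof}

\section{Criteria for lying on a rational surface}

We first give a way to construct rational surfaces containing a given configuration, and then an obstruction to their existence.

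\subsection{Good graphs}

\begin{defn}
A weighted tree is \textit{good} if, for every configuration $(M,E)$ with this graph, a neighborhood of $E$ embeds in a smooth projective surface $S$ such that $S\setminus E$ contains $\A^2$ as a Zariski open subset.
\end{defn}

The next two lemmas follow the method of attaching curves that is used for sandwiched singularities in \cite{Spi}.

\begin{lem}\label{lem:glue}
Let $(M,E)$ be a configuration, $q$ a smooth point of $E$, and $c\in\Z$.
Then a neighborhood of $E$ embeds in a configuration $(M',E\cup L)$, where $L^2=c$ and $L\cap E=\{q\}$.
\end{lem}

\begin{proof}
Choose a chart $\{|u|<2,\,|w|<2\}$ centered at $q$ in which $E=\{w=0\}$.
Let $N$ be the total space of $\mathcal{O}_{\PP^1}(c)$, with base coordinate $w$, fiber coordinate $u$ and zero section $L$.
Glue
\[
M\setminus\{|u|\le1,\,|w|=1\}\quad\text{and}\quad N\setminus\{|u|=1,\,|w|\le1\}
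\]
along the bidisc $\{|u|<1,\,|w|<1\}$.
No sequence in the bidisc converges to a boundary point in both pieces.
So the result is Hausdorff, and it is the required surface.
\end{proof}

\begin{lem}\label{lem:good}
\mbox{}
\begin{enumerate}
\item A single vertex of weight $0$ is good.
\item A connected subgraph of a good graph is good.
\item The graph obtained from a good graph by blowing up a point of $E$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Kodaira's theorem \cite{Kod}, a smooth rational curve with trivial normal bundle moves in a one-parameter family, whose total space maps isomorphically onto a neighborhood of the curve.
This neighborhood is the product of $\PP^1$ and a disc, so it embeds in $\PP^1\times\PP^1$.

(2) Add the missing curves one at a time by Lemma \ref{lem:glue}, and embed the larger configuration.

(3) Given a configuration with the new graph, contract the new $(-1)$-curve, embed the result, and blow up the image point again.
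This point is not in $\A^2$.
\end{proof}

\begin{lem}\label{lem:star}
The star $\langle1;r,1-r\rangle$ is good for every $r$.
If $\langle b;r_1,\dots,r_n\rangle$ is good, then so are
\begin{enumerate}
\item $\langle b+1;r_1,\dots,r_n\rangle$,
\item $\langle b+1;r_1,\dots,r_n,r\rangle$ for every $r$, and
\item $\langle b;r_1',\dots,r_n'\rangle$ whenever $r_i\le r_i'<1$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The continued fractions $\xi,\xi'$ of the two arms of $\langle1;r,1-r\rangle$ satisfy $1/\xi+1/\xi'=1$.
If $\xi=\xi'=2$, the graph comes from a vertex of weight $0$ by two blow-ups.
Otherwise we may assume $\xi>2>\xi'$ and write $\xi'=2-1/\xi''$.
Blowing down the center gives a star with central weight $1$ and continued fractions $\xi-1$ and $\xi''$.
Their reciprocals again add up to $1$.
So the first assertion follows by induction on the number of vertices.

Now let $v$ be a vertex of any good graph.
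Blow up a general point of $E_v$ and delete the new vertex.
This raises $b_v$ by one and preserves goodness, which proves (1).
Alternatively, blow up a general point of $E_v$, then $l$ more times a general point of the newest curve, and delete the last vertex.
This raises $b_v$ by one and attaches a chain of $l$ vertices of weight $2$, whose weights we may then raise.
So we can attach any arm at $v$ at the cost of raising $b_v$ by one.
This proves (2).

For (3) we change one arm at a time.
The number $[b_1,\dots,b_l]$ lies in $(b_1-1,b_1]$, equals $b_1$ only for $l=1$, and increases with $[b_2,\dots,b_l]$.
Hence there are two possibilities when $r_i'>r_i$.
The new arm may be an initial segment of the old one, and then we pass to a subgraph.
Otherwise the new arm has the larger weight at the first vertex $v$ where the two arms differ.
Then we delete the part of the old arm beyond $v$ and apply the operations above at $v$.
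\end{proof}

\subsection{Rulings forced by diagrams of type $D$ and $E$}

That rational double points can obstruct rationality was observed in \cite{BCO}.
We need to know the shape of the ambient surface precisely.
The first part of the next proposition belongs to the birational geometry of surfaces with rational double points \cite{Mor}, and we include a proof.
The second part is an analogue of the Noether--Fano relations for conic bundles over nonclosed fields \cite{Isk}.

\begin{prop}\label{prop:ruling}
Let $S$ be a smooth projective surface with $\kappa(S)=-\infty$.
Let $\Delta_1,\dots,\Delta_k\subset S$ be pairwise disjoint configurations of $(-2)$-curves of type $D$ or $E$, with $N\ge9$ components in total.
\begin{enumerate}
\item All $\Delta_i$ are of type $D$.
There is a birational morphism $\sigma:S\to W$ to a smooth surface, which is an isomorphism near the $\Delta_i$, and a $\PP^1$-fibration $W\to T$ with exactly $k$ reducible fibers.
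They are
\begin{equation}\label{eq:fiber}
2L_i+2\Delta_i-A_i-B_i\qquad(i=1,\dots,k).
\end{equation}
Here $L_i$ is a $(-1)$-curve meeting $\Delta_i$ once, at the end of a longest arm, and $A_i,B_i$ are the other two ends of $\Delta_i$.
\item Let $C\subset S$ be a smooth rational curve with $C^2=-b$ and of degree $d>0$ over $T$.
Let $C^*$ be the orthogonal projection of its class to the orthogonal complement of the components of the $\Delta_i$.
Factor $\sigma$ into point blow-ups, and let $\mu_j$ be the multiplicities of the images of $C$ at their centers.
Then $0\le\mu_j\le d$ and
\begin{equation}\label{eq:key}
(C^*)^2+d(b-2)=\frac{N-8}{4}\,d^2+\sum_j\mu_j(d-\mu_j).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Contract $(-1)$-curves disjoint from all $\Delta_i$ for as long as possible, and call the result $W$.
Suppose that a $(-1)$-curve $L\subset W$ meets $\Delta_i$.
Let $V_0,\dots,V_s$ be the path in $\Delta_i$ from a component meeting $L$ to the node.
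Let $A,B$ be two neighbors of the node outside this path, and put
\[
F_L=2L+2(V_0+\dots+V_s)+A+B.
\]
This divisor has nonnegative intersection with each of its components.
Hence $F_L^2\ge0$.

Contract the $\Delta_i$ to obtain a projective surface $W'$ with rational double points.
The divisor $K_W$ is the pullback of $K_{W'}$ and is not nef.
So there is a contraction $W'\to T$ of a $K_{W'}$-negative extremal ray \cite[Theorem 3.7]{KM}.

Suppose that it is birational.
The strict transform $L$ of the contracted curve has $L^2<0$ and $K_W\cdot L<0$, so it is a $(-1)$-curve.
It meets some $\Delta_i$ by the choice of $W$.
Then $F_L$ is contracted by the birational morphism $W\to T$, which contradicts $F_L^2\ge0$.

Suppose that $T$ is a point.
Then $K_W^2>0$ and $\rho(W)=N+1\ge10$.
This contradicts Noether's formula $K_W^2=10-8q(W)-\rho(W)$.

So $T$ is a curve, the general fiber is $\PP^1$, and all fibers of $W'\to T$ are irreducible.
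The fiber $F$ of $W\to T$ containing $\Delta_i$ has exactly one component $L$ outside $\bigcup\Delta_j$.
Since $K_W\cdot F=-2$, the curve $L$ is a $(-1)$-curve of multiplicity $2$.
It meets $\Delta_i$ because $F$ is connected.
Now $F_L$ is supported on $F$ and $F_L^2\ge0$, so $F=F_L$ by Zariski's lemma.
Thus $\Delta_i$ consists of $V_0,\dots,V_s,A,B$ and is of type $D$.
The equality $F\cdot L=0$ shows that $L$ meets $\Delta_i$ only once.

(2) The fiber through a center meets the image of $C$ with total multiplicity $d$, so $\mu_j\le d$.
Since $C$ is rational, $T\cong\PP^1$.
Hence $\rho(W)=N+2$ and $K_W^2=8-N$.

Let $C_W=\sigma(C)$ and define $C_W^*$ in the same way as $C^*$.
The orthogonal complement of the components of the $\Delta_i$ in $\mathrm{Pic}(W)\otimes\Q$ has basis $K_W,F$.
The class $2C_W^*+dK_W$ lies in it and is orthogonal to $F$.
So this class is a multiple of $F$ and has square zero.
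That is,
\[
(C_W^*)^2+d\,K_W\cdot C_W=\frac{N-8}{4}\,d^2.
\]
Substituting $(C^*)^2=(C_W^*)^2-\sum\mu_j^2$ and $b-2=K_S\cdot C=K_W\cdot C_W+\sum\mu_j$ gives \eqref{eq:key}.
\end{proof}

\section{Proof of the main theorem}

\subsection{Graphs with at most one node}\label{sec:star}

We show that every rational star with all weights at least $2$ is good.
Contracting $E$ in the resulting surface then gives Theorem \ref{thm:main} (1).
The proof reduces to one family of graphs, for which we find equations.

\subsubsection{Basic stars}

A \textit{basic star} is a graph
\begin{equation}\label{eq:basic}
\Big\langle2;\frac p\alpha,\frac q\beta,\frac1{\alpha+\beta}\Big\rangle,
\qquad p\beta+q\alpha=\alpha\beta-1,
\end{equation}
where $0<p<\alpha$ and $0<q<\beta$ are integers.
Then $\alpha,\beta\ge2$ are coprime, so
\[
g:=\alpha\beta-\alpha-\beta>0.
\]
The case $(\alpha,\beta)=(2,3)$ is $E_8$.

\begin{lem}\label{lem:basicrat}
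A basic star is rational.
Its discriminant group is $\Z/g$, and the classes of the three ends are $\beta,\alpha,1$.
\end{lem}

\begin{proof}
The sum of the three types is $1+g/(\alpha\beta(\alpha+\beta))$, so the graph is negative definite.
Let $t\ge1$ and put
\[
\nu=t-1-\lfloor tp/\alpha\rfloor-\lfloor tq/\beta\rfloor.
\]
By Proposition \ref{prop:pinkham}, we must show that $t\ge\nu(\alpha+\beta)$.
We may assume $\nu\ge1$.

Put $q'=\beta-q$, so that $\alpha q'-\beta p=1$.
Then $\nu$ is the number of integers $j$ with $tp/\alpha<j<tq'/\beta$.
For each of them, $(j,t)=u(p,\alpha)+v(q',\beta)$ with integers $u,v\ge1$.
This gives $\nu$ different solutions of $t=u\alpha+v\beta$.
Their values of $u$ are distinct and congruent modulo $\beta$, so one of them is at least $1+(\nu-1)\beta$.
Therefore
\[
t\ge\alpha+\beta+(\nu-1)\alpha\beta\ge\nu(\alpha+\beta).
\]

Let $h_1,h_2,h_3\in H$ be the classes of the ends, and $h_0$ the class of the center.
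Along an arm of type $p_i/\alpha_i$, the relations express every class as a multiple of $h_i$.
The first vertex has class $(\alpha_i-p_i)h_i$, and $h_0=\alpha_ih_i$.
The relation at the center then becomes $h_0=\sum p_ih_i$.
So $H$ is generated by $h_1,h_2,h_3$ subject to
\[
\alpha h_1=\beta h_2=ph_1+qh_2+h_3=(\alpha+\beta)h_3.
\]
Put $h_1'=h_1-\beta h_3$ and $h_2'=h_2-\alpha h_3$.
The first two equations become
\[
(\alpha-p)h_1'-qh_2'=0,\qquad -ph_1'+(\beta-q)h_2'=0.
\]
This system has determinant $1$, so it says that $h_1'=h_2'=0$.
The remaining equation is $gh_3=0$.
\end{proof}

\subsubsection{Equations for a basic star}

\begin{lem}\label{lem:basicgood}
A basic star is good.
\end{lem}

\begin{proof}
A configuration with graph \eqref{eq:basic} is the minimal resolution of a rational singularity $X$.
For a monomial $x^iy^jz^l$ put
\[
\deg=\beta i+\alpha j+l,\qquad
\mathrm{wt}=\frac i\alpha+\frac j\beta+\frac l{\alpha+\beta}.
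\]
By Proposition \ref{prop:okuma} and Lemma \ref{lem:basicrat}, we have $X\cong\{f=0\}/G$.
Here $G$ is the group of $g$-th roots of unity, acting with exponents $(\beta,\alpha,1)$, and
\[
f=x^\alpha+y^\beta+z^{\alpha+\beta}+f_+.
\]
Every monomial of $f_+$ satisfies $\mathrm{wt}>1$ and $\deg\equiv\alpha\beta\pmod g$.

We put $f$ into Arnold's normal form \cite{Arn}, keeping track of $G$.
Among the terms of $f_+$ divisible by $x^{\alpha-1}$, $y^{\beta-1}$ or $z^{\alpha+\beta-1}$, take one with least $\mathrm{wt}$.
Say it is $cx^{\alpha-1}P$ for a monomial $P$; the other two cases are treated in the same way.
Then $\mathrm{wt}(P)>\mathrm{wt}(x)$ and $\deg P\equiv\deg x\pmod g$.
So $x\mapsto x-cP/\alpha$ is a $G$-equivariant change of coordinates.
It removes this term, and otherwise changes only terms with larger $\mathrm{wt}$.
Only finitely many monomials lie below any given value of $\mathrm{wt}$, so repeating this step converges formally.
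Formally isomorphic singularities are analytically isomorphic \cite{Ar3}.
We may therefore assume that all monomials of $f_+$ satisfy
\[
i\le\alpha-2,\qquad j\le\beta-2,\qquad l\le\alpha+\beta-2.
\]

For such a monomial we have
\begin{align*}
\deg&\le\beta(\alpha-2)+\alpha(\beta-2)+\alpha+\beta-2=\alpha\beta+g-2,\\
\deg&=\alpha\beta\cdot\mathrm{wt}-\frac{lg}{\alpha+\beta}>\alpha\beta-g.
\end{align*}
The congruence now forces $\deg=\alpha\beta$.
Thus $f=F+z^{\alpha+\beta}$, where the polynomial $F=x^\alpha+y^\beta+f_+$ is homogeneous of degree $\alpha\beta$ for the grading $\deg$.

Consider the surface
\[
Y=\{F(x,y,z)+wz^{\alpha+\beta}=0\}\subset\PP(\beta,\alpha,1,g).
\]
It is irreducible because $z$ does not divide $F$.
The chart $w\ne0$ is $\{f=0\}/G$, so the germ of $Y$ at $(0:0:0:1)$ is $X$.
The chart $z\ne0$ does not contain this point.
It is the graph of the function $w=-F(x,y,1)$, so it is isomorphic to $\A^2$.
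The minimal resolution of the normalization of $Y$ is the required surface.
\end{proof}

\subsubsection{Reduction to basic stars}

Let $\Gamma=\langle b;r_1,\dots,r_n\rangle$ be rational, with $b\ge2$ and $r_1\ge\dots\ge r_n$.
If $b\ge n$, then $\Gamma$ comes from a vertex of weight $0$ by the operations (1) and (2) of Lemma \ref{lem:star}, so it is good.

Assume $b<n$.
Proposition \ref{prop:pinkham} with $t=1$ gives $b=n-1$.
Hence $n\ge3$ and
\begin{equation}\label{eq:floor}
\sum_{i=1}^n\lfloor tr_i\rfloor\ge t-1\quad\text{for all }t\ge1.
\end{equation}

If $r_1+r_2\ge1$, start from the good star $\langle1;r_1,1-r_1\rangle$.
Raise the second type to $r_2$ and attach the other $n-2$ arms.
The central weight becomes $n-1$, so $\Gamma$ is good by Lemma \ref{lem:star}.

If $r_1+r_2<1$, choose a fraction $h/m$ with least denominator such that
\[
r_1<\frac hm<1-r_2.
\]
Then $\lfloor mr_1\rfloor+\lfloor mr_2\rfloor\le(h-1)+(m-h-1)=m-2$.
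So \eqref{eq:floor} with $t=m$ gives $r_3\ge1/m$.
In particular $r_1,r_2\ge1/m$, and therefore $2\le h\le m-2$.

Write $h/m$ as the mediant of its Farey parents $p/\alpha<q'/\beta$ in $[0,1]$.
Thus
\[
\alpha+\beta=m,\qquad p+q'=h,\qquad\alpha q'-\beta p=1.
\]
Put $q=\beta-q'$, so that $p\beta+q\alpha=\alpha\beta-1$.
If $p=0$ then $h=1$, and if $q=0$ then $h=m-1$.
So $p,q>0$, and these numbers define a basic star \eqref{eq:basic}.
By the minimality of $m$, neither parent lies in the interval $(r_1,1-r_2)$.
Hence
\[
\frac p\alpha\le r_1,\qquad\frac q\beta\le r_2,\qquad\frac1{\alpha+\beta}\le r_3.
\]
Raise the three types of the basic star to $r_1,r_2,r_3$ and attach the other $n-3$ arms.
The central weight becomes $n-1$, so $\Gamma$ is good by Lemmas \ref{lem:basicgood} and \ref{lem:star}.
This proves Theorem \ref{thm:main} (1). \qed

\subsection{The graphs $\Gamma(b;D_m,D_n)$}\label{sec:cusp}

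These graphs are rational by Lemma \ref{lem:rational}.
They are graphs of quotient cusps, which are log canonical \cite[Theorem 4.7]{KM}.
Each of them determines its singularity up to isomorphism \cite{Lau}.

\subsubsection{Necessity}

Suppose that the singularity lies on a surface $S$ with $\kappa(S)=-\infty$.
There is nothing to prove if $m+n=8$, so assume $m+n\ge9$.
Apply Proposition \ref{prop:ruling} to the two Dynkin diagrams.
They lie in different fibers and $C$ meets both, so $C$ has degree $d\ge1$ over $T$.
By \eqref{eq:orth}, we have $C^*=C+\frac12(Y_1+Y_2)$ and $(C^*)^2=C^*\cdot C=2-b$.
Thus \eqref{eq:key} gives
\[
(b-2)(d-1)\ge\frac{d^2}4(m+n-8).
\]
The right side is positive, so $d\ge2$.
Since $d^2/4\ge d-1$, it follows that $b-2\ge m+n-8$.

\subsubsection{Sufficiency}

It is enough to find the graph on a rational surface.
On $\PP^1\times\PP^1$ with coordinates $(t,y)$, let $C$ be the curve $t=y^2$.
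It has $C^2=4$ and is simply tangent to the fibers $t=0$ and $t=\infty$.

Blow up the point of $C$ over $t=0$, and repeat this on the strict transform of $C$ until $m-1$ points have been blown up.
Then blow up a general point of the last exceptional curve.
The original fiber and the first $m-1$ exceptional curves now form a diagram $D_m$, and $C$ meets it transversally at the marked vertex.
Do the same over $t=\infty$ with $n$ in place of $m$.
At this stage $C^2=6-m-n$.
If $b\ge m+n-6$, blowing up general points of $C$ gives $C^2=-b$.
This proves Theorem \ref{thm:main} (2). \qed

\subsection{The graphs $\Gamma(4;E_6,D_n)$}

By Lemma \ref{lem:rational}, these are graphs of rational quadruple points.
Suppose that one of them lies on $S$.
Proposition \ref{prop:ruling} (1) excludes $\kappa(S)=-\infty$.
So there is a birational morphism $\phi:S\to S_0$ to a smooth surface with $K_{S_0}$ nef.
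Write $K_S=\phi^*K_{S_0}+R$, where $R$ is effective and its support is the exceptional locus.

We claim that $\phi$ is an isomorphism near both Dynkin diagrams.
If a $(-2)$-curve $P$ is not contracted, then $\phi^*K_{S_0}\cdot P$ and $R\cdot P$ are nonnegative and add up to zero.
So $P$ is disjoint from the exceptional locus.
Hence each diagram is either disjoint from the exceptional locus or contained in it.
A contracted $(-2)$-curve has class $e_i-e_j$, where the $e_i$ are the total transforms of the exceptional curves of the point blow-ups.
These classes form a root system of type $A$, which contains no $D_4$.
Both diagrams contain $D_4$, so the claim follows.

In particular $C_0=\phi(C)$ is a rational curve meeting both diagrams, and
\begin{equation}\label{eq:KC}
K_{S_0}\cdot C_0\le K_S\cdot C=2.
\end{equation}
The two diagrams span a negative definite lattice of rank $n+6$.
By Noether's formula,
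\[
n+7\le h^{1,1}(S_0)=10+10p_g-8q-K_{S_0}^2\le10+10p_g.
\]
So $p_g\ge(n-3)/10$.
For $n\ge34$ this gives $p_g\ge4$, and hence $\kappa(S)\ge1$.

Suppose that $\kappa(S)=1$.
We use the standard facts on the elliptic fibration of $S_0$ from \cite[Chapter V]{BHPV}.
The class $K_{S_0}$ is numerically a positive multiple of a fiber $F$, so each diagram lies in a fiber.
A fiber containing $E_6$ has at most nine components, so the two fibers are different.
Thus $C_0$ dominates the base, which must be $\PP^1$.
By the canonical bundle formula, $K_{S_0}$ is linearly equivalent to $(p_g-1)F$ plus an effective divisor supported on fibers.
Therefore $K_{S_0}\cdot C_0\ge p_g-1\ge3$, contrary to \eqref{eq:KC}.
This proves Theorem \ref{thm:main} (3). \qed

\subsection{Remarks on the proof}\label{sec:remarks}

The graph of a rational double or triple point has at most one node \cite{Ar2,LT}.
So does the graph of a log terminal singularity \cite[Theorem 4.7]{KM}.
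A rational singularity that lies on no rational surface therefore has multiplicity at least four, has at least two nodes, and is not log terminal.
The log canonical quadruple point \eqref{eq:example} is extremal in all three respects.
Section \ref{sec:cusp} shows that it does not lie on an irrational ruled surface either.

The comparison of the types with $h/m$, $(m-h)/m$ and $1/m$ in Section \ref{sec:star} is the one introduced by Jankins and Neumann \cite{JN} for rotation numbers and Seifert manifolds.
The surfaces $Y$ of Lemma \ref{lem:basicgood} are compactifications of $\A^2$ with an irreducible curve at infinity, a class studied by Mondal \cite{Mon}.
The new point of that lemma is that they realize every analytic structure on a basic star.

\section{Dependence on the analytic type}\label{sec:analytic}

In each case of Theorem \ref{thm:main}, the graph decides whether the singularity lies on a rational surface.
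We give two examples with more nodes where it does not.

\subsection{A condition on a cross-ratio}

The graph $\Gamma(7;D_6,D_6,A_1,A_1)$ is rational by Lemma \ref{lem:rational}.
Given a singularity with this graph, choose a coordinate on $C$ in which the two diagrams $D_6$ are attached at $0$ and $\infty$, and the two curves of type $A_1$ at $1$ and $\lambda$.
Every value $\lambda\ne0,1,\infty$ occurs, by Lemma \ref{lem:glue}.

\begin{thm}\label{thm:cross}
A singularity with graph $\Gamma(7;D_6,D_6,A_1,A_1)$ and $\lambda\ne-1$ lies on no rational surface.
There is a singularity with this graph and $\lambda=-1$ that lies on a rational surface.
\end{thm}

\begin{proof}
Suppose that the singularity lies on a rational surface $S$.
Apply Proposition \ref{prop:ruling} to the two diagrams $D_6$.
As in Section \ref{sec:cusp}, the curve $C$ has degree $d>0$ and $(C^*)^2=-5$.
So \eqref{eq:key} reads
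\[
5(d-1)=d^2+\sum\mu_j(d-\mu_j).
\]
The degree $d$ is even by \eqref{eq:fiber}, because $C$ meets neither $A_i$ nor $B_i$.
It follows that $d=2$, that exactly one $\mu_j$ equals $1$, and that the others are even.

Let $P_1,P_2$ be the two curves of type $A_1$.
They are contained in fibers, since otherwise the left side of \eqref{eq:key} for them would be $-2$.
The curve $C$ meets a fiber containing a diagram $D_6$ in the marked component, which has multiplicity $2$.
It meets no other component of that fiber, because $d=2$.
Thus the double cover $C\to T$ is ramified at $0$ and $\infty$, and $P_1,P_2$ lie over smooth fibers of $W\to T$.

The class of $P_i$ is therefore an integral combination of the fiber class $F$ and of the total transforms $e_j$ of the exceptional curves in its fiber.
We have $C\cdot F=2$, $C\cdot e_j=\mu_j$ and $C\cdot P_i=1$.
So $P_1$ and $P_2$ both lie in the one fiber where some $\mu_j$ is odd.
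The points $1$ and $\lambda$ are then exchanged by the involution of $C$ that fixes $0$ and $\infty$.
Hence $\lambda=-1$.

For the second assertion, take the surface constructed in Section \ref{sec:cusp} with $m=n=b=6$.
Blow up one of the two points of $C$ in a general fiber, and then the double point of the resulting fiber.
This produces two disjoint $(-2)$-curves, each meeting $C$ once, and gives $C^2=-7$.
\end{proof}

\subsection{A condition not visible on the exceptional curve}

The graph $\Gamma(8;D_5',D_5',D_5',D_5')$ is also rational by Lemma \ref{lem:rational}.
For this graph there is an obstruction in the first order neighborhood of $C$.

\begin{thm}\label{thm:jump}
There are rational singularities $X_\varepsilon$ $(\varepsilon\in\C)$ with graph $\Gamma(8;D_5',D_5',D_5',D_5')$ and isomorphic reduced exceptional curves, such that $X_\varepsilon$ lies on a rational surface if and only if $\varepsilon=0$.
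\end{thm}

\begin{proof}
\textit{Construction.}
Let $C$ be the negative section of the Hirzebruch surface $\mathbb{F}_8$.
Near $C$ there are charts $(t,w)$ and $(s,w')=(1/t,t^8w)$, in which $t$ is the base coordinate and $C=\{w=0\}$.
Choose distinct $t_1,\dots,t_4$ with $|t_i|<1$, and let $A_i$ be the fiber over $t_i$.
Blow up a point of $A_i\setminus C$, then the double point of the new fiber, and then three times a general point of the newest curve.
Call the exceptional curves $B_i,G_i,H_i,H_i',L_i$, in this order, and call the resulting rational surface $\Sigma$.
The fiber over $t_i$ is
\[
A_i+B_i+2(G_i+H_i+H_i')+2L_i.
\]
Its first five components form a diagram $\Delta_i$ of type $D_5$.
The curve $E=C\cup\bigcup\Delta_i$ has the required graph.

We now reglue a neighborhood of $E$ by
\[
\Phi(t,w)=(s,w')=\Big(\frac1{t+\varepsilon t^{11}w},\;t^8w\Big).
\]
For small $\delta>0$, this is an open embedding on $\{1<|t|<5,\,|w|<\delta\}$, and it maps the part with $|t|=2$ into $\{|s|>1/3\}$.
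Put
\begin{align*}
U_1&=\{|t|<1\}\cup\{|t|<4,\,|w|<\delta\}\subset\Sigma,\\
O&=\{2<|t|<4,\,|w|<\delta\},\\
U_2&=\Phi(O)\cup\{|s|<1/3\}\subset\C^2.
\end{align*}
Glue $U_1$ and $U_2$ along $O$ by $\Phi$.
The result is Hausdorff, because $\Phi$ maps the boundary of $O$ in $U_1$ outside $U_2$.
The gluing changes neither the curve $E$ nor the normal bundle of $C$.
Let $X_\varepsilon$ be the singularity obtained by contracting $E$.
By construction $X_0$ lies on $\Sigma$.

\textit{The ruling.}
Suppose that $X_\varepsilon$ lies on a rational surface $S$.
Proposition \ref{prop:ruling} with $N=20$ gives a fibration $\tau:S\to\PP^1$ with the $\Delta_i$ in different fibers.
We have $(C^*)^2<0$ because $E$ is negative definite.
So \eqref{eq:key} gives $6d>3d^2$, and $C$ is a section.
Choose the coordinate on the base so that $\tau|_C=t$.
By \eqref{eq:fiber}, the fiber of $\tau$ over $t_i$ is
\[
A_i+B_i+2(G_i+H_i+H_i')+2R_i
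\]
for an effective divisor $R_i$.
In the first chart, write
\[
\tau=t+a(t)w+O(w^2),
\]
where $a$ is holomorphic on $|t|<4$.

\textit{The function $a$ vanishes to order at least $3$ at each $t_i$.}
Take a small simply connected neighborhood $U$ of $\Delta_i$ that meets $C$ in a disc.
On $U$ the function $(\tau-t_i)/(t-t_i)$ has divisor $2(R_i-L_i)$.
So it is the square of a meromorphic function $\psi$, which is holomorphic off $L_i$.
We choose the sign so that $\psi=1$ on $C\cap U$.
If $\psi$ is constant, then $a=0$ and we are done.

Otherwise, let $\nu_A,\nu_B,\nu_G,\nu_H\ge0$ be the orders of $\psi-1$ along $A_i,B_i,G_i,H_i$.
The divisor of $\psi-1$ contains $C\cap U$.
It has degree zero on each of these four curves, and none of them meets $L_i$.
Hence
\[
2\nu_A\ge\nu_G+1,\quad2\nu_B\ge\nu_G,\quad2\nu_H\ge\nu_G,\quad2\nu_G\ge\nu_A+\nu_B+\nu_H.
\]
These inequalities give in turn $\nu_A\ge1$, then $\nu_G\ge1$, then $\nu_B,\nu_H\ge1$, then $\nu_G\ge2$, and finally $\nu_A\ge2$.
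So $\tau-t=(t-t_i)(\psi^2-1)$ is divisible by $(t-t_i)^3w$ near $C\cap A_i$, as claimed.

\textit{Conclusion.}
In the second chart we have $1/\tau=s+c(s)w'+O(w'^2)$, with $c$ holomorphic on $|s|<1/2$.
Substituting $\Phi$ and comparing the coefficients of $w$ gives
\[
a(t)=\varepsilon t^{11}-t^{10}c(1/t)\qquad(2<|t|<4).
\]
So $a$ extends to a polynomial of degree at most $11$, in which $t^{11}$ has coefficient $\varepsilon$.
It has at least $12$ zeros, counted with multiplicity.
Therefore $a=0$ and $\varepsilon=0$.
\end{proof}

We do not classify all rational singularities with two or more nodes that lie on rational surfaces.
Theorems \ref{thm:cross} and \ref{thm:jump} show that such a classification cannot be stated in terms of the graph, or even of the reduced exceptional curve with its weights.

\begin{thebibliography}{BHPV}

\bibitem[Arn]{Arn} V. I. Arnold, \textit{Normal forms of functions in neighbourhoods of degenerate critical points}, Russian Math. Surveys \textbf{29} (1974).

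\bibitem[Ar1]{Ar1} M. Artin, \textit{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962).

\bibitem[Ar2]{Ar2} M. Artin, \textit{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966).

\bibitem[Ar3]{Ar3} M. Artin, \textit{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968).

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \textit{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BCO]{BCO} F. Bogomolov, P. Cascini and B. de Oliveira, \textit{Singularities on complete algebraic varieties}, Cent. Eur. J. Math. \textbf{4} (2006).

\bibitem[CG]{CG} C. Ciliberto and S. Greco, \textit{On normal surface singularities and a problem of Enriques}, Comm. Algebra \textbf{28} (2000).

\bibitem[Isk]{Isk} V. A. Iskovskikh, \textit{Rational surfaces with a pencil of rational curves}, Mat. Sb. \textbf{74} (1967).

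\bibitem[JN]{JN} M. Jankins and W. D. Neumann, \textit{Rotation numbers of products of circle homeomorphisms}, Math. Ann. \textbf{271} (1985).

\bibitem[Kod]{Kod} K. Kodaira, \textit{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. \textbf{75} (1962).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lau]{Lau} H. B. Laufer, \textit{Taut two-dimensional singularities}, Math. Ann. \textbf{205} (1973).

\bibitem[LT]{LT} L\^e D\~ung Tr\'ang and M. Tosun, \textit{Combinatorics of rational singularities}, Comment. Math. Helv. \textbf{79} (2004).

\bibitem[MK]{MK} N. Mohan Kumar, \textit{Rational double points on a rational surface}, Invent. Math. \textbf{65} (1981).

\bibitem[Mon]{Mon} P. Mondal, \textit{Analytic compactifications of $\C^2$ part II -- one irreducible curve at infinity}, arXiv:1307.5577.

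\bibitem[Mor]{Mor} D. R. Morrison, \textit{The birational geometry of surfaces with rational double points}, Math. Ann. \textbf{271} (1985).

\bibitem[NW]{NW} W. D. Neumann and J. Wahl, \textit{Complete intersection singularities of splice type as universal abelian covers}, Geom. Topol. \textbf{9} (2005).

\bibitem[Oku]{Oku} T. Okuma, \textit{Universal abelian covers of certain surface singularities}, Math. Ann. \textbf{334} (2006).

\bibitem[Pin]{Pin} H. Pinkham, \textit{Normal surface singularities with $\C^*$ action}, Math. Ann. \textbf{227} (1977).

\bibitem[Spi]{Spi} M. Spivakovsky, \textit{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. \textbf{131} (1990).

\end{thebibliography}

\end{document}
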